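# A short proof of the molecular characterization of weak Hardy spaces associated with operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chang, Wu and Yang characterized the weak Hardy space $WH^p_L(\mathbb R^n)$, $0<p\le1$, by molecules. We give a short proof for the full range of parameters, assuming only a bounded $H^\infty$ calculus and $k$-Davies–Gaffney estimates. Both directions follow from one weighted $L^2$ inequality, and the molecules come from a dyadic stopping rule. We use no Whitney covering, no tent-space theory and no $L^r$ theory of the operator for $r\ne2$. We also show that a bounded-overlap condition, used in the original proof but omitted from its definition, cannot be dropped for $p=1$ and is unnecessary for $p<1$.

## 1. The theorem

Let $L$ be an operator on $L^2=L^2(\mathbb R^n)$ with the following properties.

**(H1)** $L$ is injective, is of type $\omega<\pi/2$, and has a bounded $H^\infty$ functional calculus.

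**(H2)** For some integer $k\ge1$, all $\tau>0$ and all closed sets $E,E'$ at distance $d$,
$$\|1_Ee^{-\tau L}1_{E'}\|_{2\to2}\le C\exp\big(-c\,(d^{2k}/\tau)^{1/(2k-1)}\big).$$

Put
$$P_{N,t}=(t^{2k}L)^Ne^{-t^{2k}L},\qquad Sf(x)=\Big(\iint_{|y-x|<t}|P_{1,t}f(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$
The space $WH_L^p$ is the completion of $\{f\in L^2:Sf\in L^{p,\infty}\}$ in the quasi-norm
$$\|Sf\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{Sf>\lambda\}|^{1/p}.$$

For a ball $B$ of radius $r$, let $A_0=B$ and $A_\nu=2^\nu B\setminus2^{\nu-1}B$ for $\nu\ge1$. A **$(p,\varepsilon,M)$-molecule** for $B$ is a function $m$ in the range of $L^M$ such that
$$\|(r^{2k}L)^{-\ell}m\|_{L^2(A_\nu)}\le r^{n(\frac12-\frac1p)}2^{-\nu\sigma}\qquad(0\le\ell\le M,\ \nu\ge0),\tag{1}$$
where $\sigma=n(\frac1p-\frac12)+\varepsilon$.

A **weak molecular representation** of $f$ is an $L^2$-convergent expansion
$$f=\sum_{i\in\mathbb Z}\sum_j2^i|B_{ij}|^{1/p}m_{ij},$$
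where $m_{ij}$ is a molecule for $B_{ij}$, whose **size**
$$\Lambda=\sup_i\,2^i\Big(\sum_j|B_{ij}|\Big)^{1/p}$$
is finite. These are the definitions of [CCWY]. A fixed constant factor is allowed there in the coefficients, which affects only the constants below.

Let $\kappa=1/(10\sqrt n)$ and fix $N_0\ge1$. The representation has **bounded overlap** if
$$\sum_j1_{\kappa B_{ij}}\le N_0\quad\text{for every }i.\tag{2}$$

**Theorem.** *Assume* (H1) *and* (H2). *Let $0<p\le1$, $\varepsilon>0$, and let $M>\frac n{2k}(\frac1p-\frac12)$ be an integer.*

(a) *Every $f\in L^2$ with $Sf\in L^{p,\infty}$ has a weak molecular representation of size $\Lambda\lesssim\|Sf\|_{p,\infty}$. It converges unconditionally in $L^2$, and for each $i$ the balls $\kappa B_{ij}$ are disjoint.*

(b) *Suppose that $f$ has a weak molecular representation of size $\Lambda$, satisfying* (2) *if $p=1$. Then $\|Sf\|_{p,\infty}\lesssim\Lambda$.*

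*Hence $WH^p_L$ coincides, with equivalent quasi-norms, with the molecular space obtained by completing with respect to the infimum of $\Lambda$.*

Implicit constants depend only on $L,n,k,p,\varepsilon,M,N_0$ and fixed auxiliary exponents.

This is the main characterization of [CCWY], Theorem 2.21. Condition (2) is absent from Definition 2.20 of that paper, but its proof uses it in estimating the terms $\mathrm I_i$. Section 5 shows that the statement for $p=1$ is false if (2) is omitted. For $p<1$ we prove the statement as printed.

### Earlier proofs

The proof in [CCWY] adapts the tent-space decomposition of Coifman, Meyer and Stein [CMS]. It also assumes $L^p$–$L^q$ off-diagonal estimates, in order to bound $S$ on $L^r$ for some $r<2$.

For $k=1$, Zhuo and Yang [ZY] dispensed with that extra assumption and allowed variable exponents. Their proof again uses a Whitney covering and the density lemma of [CMS], together with the Fefferman–Stein vector-valued maximal inequality and a summation lemma of Sawano.

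The theory has since been extended to ball quasi-Banach function spaces on doubling spaces; see [LYYY, LW]. I have not consulted the proofs of those extensions, and the comparison below is with [CCWY] and [ZY].

### What is new

The main contribution is the proof.

| Ingredient of earlier proofs | Replacement here |
|---|---|
| Enlarged level sets, Whitney covering and density lemma [CCWY, ZY] | A sum over dyadic ancestors (Lemma 2) |
| A lemma sending tent atoms to molecules, and separate estimates for $Sm$ [CCWY, ZY] | One weighted inequality (Lemma 1), used with negative and positive exponents |
| $L^r$ boundedness of $S$ and the Stein–Taibleson–Weiss lemma [CCWY] | Hölder's and Chebyshev's inequalities, plus the scalar maximal theorem on $L^2$ if $p=1$ |
| Vector-valued maximal inequality and Sawano's lemma [ZY] | The same elementary tools |

The proof needs no $L^p$–$L^q$ assumption for any $k$, and it determines for which $p$ the overlap condition can be dropped.

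The individual devices are classical. Grouping the Calderón formula by dyadic boxes goes back to Chang and R. Fefferman [CF]. The stopping rule is the one used for the conditional square function of a martingale [W] and for the sequence spaces of Frazier and Jawerth [FJ]. Measuring molecules in weighted $L^2$ follows Taibleson and Weiss [TW]. The splitting into high and low levels is standard [FS, AT]. The duality step for $p=1$ appears in [CCWY] for sums of molecules. We apply it to their square functions instead, which removes the need for an $L^r$ bound on $S$.

### Facts used without proof

Besides the Hardy–Littlewood maximal theorem on $L^2$, the proof uses three standard consequences of (H1); see [Mc, H].

**(F1)** The semigroup is bounded and holomorphic. In particular, $\sup_{t>0}\|P_{N,t}\|_{2\to2}<\infty$ for each $N\ge0$.

**(F2)** For $N\ge1$ and $g\in L^2$,
$$\int_0^\infty\big(\|P_{N,t}g\|_2^2+\|P_{N,t}^*g\|_2^2\big)\frac{dt}t\lesssim\|g\|_2^2.$$

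**(F3)** For $N\ge1$ there is $c_N>0$ such that $f=c_N\int_0^\infty P_{N,t}P_{1,t}f\,\frac{dt}t$ for every $f\in L^2$.

By (F2) and Fubini's theorem, $S$ is bounded on $L^2$. Let $\mathcal H=L^2(\mathbb R^{n+1}_+,dy\,dt/t)$. By (F2) and duality,
$$\pi_NG=\int_0^\infty P_{N,t}G(\cdot,t)\,\frac{dt}t$$
defines a bounded operator $\mathcal H\to L^2$ for each $N\ge1$.

## 2. A weighted inequality

For $B=B(z,r)$, write $\rho_B(x)=1+|x-z|/r$. Thus $\rho_B\approx2^\nu$ on $A_\nu$.

**Lemma 1.** *Let $N\ge1$ and $s\in\mathbb R$. For every ball $B$ of radius $r$ and every $g\in L^2$,*
$$\|\rho_B^sP_{N,r}g\|_2^2+\int_0^r\|\rho_B^sP_{N,t}g\|_2^2\,\frac{dt}t\lesssim\|\rho_B^sg\|_2^2.$$
*The same holds for the adjoints $P_{N,t}^*$.*

*Proof.* We first show that, for sets $E,E'$ at distance $d>0$,
$$\|1_EP_{N,t}1_{E'}\|_{2\to2}\lesssim(t/d)^a\qquad\text{for every }N\ge0,\ a>0.\tag{3}$$
For $t\ge d$ this follows from (F1), and for $N=0$ from (H2).

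To pass from $N$ to $N+1$, let $t<d$ and put
$$v(\tau)=1_EL^Ne^{-\tau L}1_{E'},\qquad\eta=(t/d)^a.$$
Taylor's formula at $\tau=t^{2k}$, with (F1) bounding $v''$, gives
$$\eta\tau\|v'(\tau)\|\lesssim\|v(\tau+\eta\tau)\|+\|v(\tau)\|+\eta^2\tau^{-N}\lesssim\eta^2\tau^{-N}.$$
The last step uses (3) for $N$ with exponent $2a$. Hence $\tau^{N+1}\|v'(\tau)\|\lesssim\eta$, which is (3) for $N+1$.

Now let
$$Tg=\Big(|P_{N,r}g|^2+\int_0^r|P_{N,t}g|^2\,\frac{dt}t\Big)^{1/2},\qquad a=|s|+1.$$
Then
$$\|T(g1_{A_\mu})\|_{L^2(A_\nu)}\lesssim2^{-a|\nu-\mu|}\|g\|_{L^2(A_\mu)}.$$
For $|\nu-\mu|\le1$ this follows from (F1) and (F2). Otherwise $\operatorname{dist}(A_\mu,A_\nu)\ge2^{|\nu-\mu|-2}r$, and it follows from (3). Summing in $\mu$ gives
$$2^{\nu s}\|Tg\|_{L^2(A_\nu)}\lesssim\sum_\mu2^{-|\nu-\mu|}\,2^{\mu s}\|g\|_{L^2(A_\mu)}.$$
Take $\ell^2$ norms in $\nu$ and apply Young's inequality. Since (3) is symmetric in $E$ and $E'$, the same proof applies to the adjoints. ∎

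## 3. Decomposition: proof of (a)

Dyadic cubes are half-open, and $d_Q$ denotes the diameter of $Q$.

**Lemma 2.** *Let $f\in L^2$ and $F(y,t)=P_{1,t}f(y)$. There are dyadic cubes $Q_{ij}$ and pairwise disjoint sets $E_{ij}\subset Q_{ij}\times(0,2d_{Q_{ij}}]$ such that:*

1. *$F=0$ almost everywhere outside $\bigcup_{i,j}E_{ij}$;*
2. *for each $i$, the cubes $Q_{ij}$ are disjoint subsets of $\{Sf>2^i\}$;*
3. *$\|F1_{E_{ij}}\|_{\mathcal H}\lesssim2^i|Q_{ij}|^{1/2}$.*

*Proof.* The boxes $W_Q=Q\times(d_Q,2d_Q]$ partition $\mathbb R^{n+1}_+$. Define
$$e_Q=\iint_{W_Q}|F|^2\,\frac{dy\,dt}{t^{n+1}},\qquad h(Q)=\Big(\sum_{R\supseteq Q}e_R\Big)^{1/2},$$
where $R$ runs over dyadic cubes. If $x\in R$, then $W_R$ lies in the cone $\{|y-x|<t\}$. Therefore
$$h(Q)\le Sf(x)\qquad(x\in Q).\tag{4}$$

Let $\mathcal D_i=\{Q:2^i<h(Q)\le2^{i+1}\}$. We have $F\in\mathcal H$ by (F2), and $h(Q)^2\le d_Q^{-n}\|F\|_{\mathcal H}^2$. So the cubes of $\mathcal D_i$ have bounded diameter, and each lies in a unique maximal one. Call the maximal cubes $Q_{ij}$, and set
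$$E_{ij}=\bigcup\{W_Q:Q\in\mathcal D_i,\ Q\subseteq Q_{ij}\}.$$
These sets are disjoint. They omit only boxes with $h(Q)=0$, on which $F=0$ almost everywhere. This proves 1, and (4) gives 2.

The dyadic cubes containing a given point form a chain. A finite sum of their $e_Q$ is at most $h^2$ evaluated at the smallest cube in the sum. Hence $\sum_{Q\in\mathcal D_i}e_Q1_Q\le4^{i+1}$ everywhere. Since $t^n\approx|Q|$ on $W_Q$,
$$\|F1_{E_{ij}}\|_{\mathcal H}^2\approx\sum_{Q\in\mathcal D_i,\ Q\subseteq Q_{ij}}e_Q|Q|\le\int_{Q_{ij}}\sum_{Q\in\mathcal D_i}e_Q1_Q\le4^{i+1}|Q_{ij}|.$$
This proves 3. ∎

By (F3), Lemma 2 and the boundedness of $\pi_{M+1}$,
$$f=\sum_{i,j}f_{ij},\qquad f_{ij}=c_{M+1}\pi_{M+1}(F1_{E_{ij}}).$$
The convergence is unconditional in $L^2$, because the functions $F1_{E_{ij}}$ are orthogonal in $\mathcal H$.

Let $B_{ij}$ be the ball concentric with $Q_{ij}$ of radius $5d_{Q_{ij}}$. Then $\kappa B_{ij}$ is the ball inscribed in $Q_{ij}$, so these smaller balls are disjoint for fixed $i$.

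Fix $i,j$. Write $B=B_{ij}$, let $r$ be its radius, and put $G=F1_{E_{ij}}$. Thus $G$ is supported in $B\times(0,r)$. For $0\le\ell\le M$ set
$$b_\ell=c_{M+1}\pi_{M+1-\ell}\big((t/r)^{2k\ell}G\big).\tag{5}$$
Then $b_0=f_{ij}$, and $r^{2k}Lb_\ell=b_{\ell-1}$ for $\ell\ge1$. Indeed, the latter identity holds when $G$ is truncated to $t>\delta$, and it passes to the limit because $L$ is closed. So $b_\ell=(r^{2k}L)^{-\ell}f_{ij}$.

Let $\varphi$ be supported in $A_\nu$, with $\|\varphi\|_2=1$. Cauchy–Schwarz and Lemma 1 for the adjoints, with $s=-\sigma$, give
$$|\langle b_\ell,\varphi\rangle|\lesssim\|G\|_{\mathcal H}\Big(\int_0^r\|P^*_{M+1-\ell,t}\varphi\|_{L^2(B)}^2\frac{dt}t\Big)^{1/2}\lesssim\|G\|_{\mathcal H}\|\rho_B^{-\sigma}\varphi\|_2\lesssim2^i|B|^{1/2}2^{-\nu\sigma}.$$
Comparing with (1), we see that $f_{ij}$ equals $2^{i+i_0}|B_{ij}|^{1/p}$ times a molecule for $B_{ij}$, where the integer $i_0$ is independent of $f,i,j$. Finally,
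$$2^{ip}\sum_j|B_{ij}|\lesssim2^{ip}|\{Sf>2^i\}|\le\|Sf\|_{p,\infty}^p.$$
Shifting the index $i$ by $i_0$ proves (a). ∎

## 4. Reconstruction: proof of (b)

The assumptions on $\varepsilon$ and $M$ allow us to choose $q\in(0,p)$ and $s$ with
$$n\Big(\frac1q-\frac12\Big)<s<\min(\sigma,2kM).\tag{6}$$
In particular, $2s>n$.

**Step 1: one molecule.** Let $m$ be a molecule for $B=B(z,r)$, and put $u=|B|^{1/p}m$. We claim that
$$\|\rho_B^sSu\|_2^2\lesssim|B|.\tag{7}$$

Let $b=(r^{2k}L)^{-M}u$. Since $s<\sigma$, (1) gives $\|\rho_B^su\|_2^2+\|\rho_B^sb\|_2^2\lesssim|B|$. Also,
$$P_{1,t}u=(r/t)^{2kM}P_{M+1,t}b.$$
For $|x-y|<t$ we have
$$\rho_B(x)\le\begin{cases}2\rho_B(y),&t\le r,\\2(t/r)\,\rho_{B(z,t)}(y),&t>r.\end{cases}$$
Fubini's theorem therefore yields
$$\|\rho_B^sSu\|_2^2\lesssim\int_0^r\|\rho_B^sP_{1,t}u\|_2^2\,\frac{dt}t+\int_r^\infty\Big(\frac tr\Big)^{2s-4kM}\|\rho_{B(z,t)}^sP_{M+1,t}b\|_2^2\,\frac{dt}t.$$
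The first integral is $\lesssim|B|$ by Lemma 1. In the second, Lemma 1 for the ball $B(z,t)$ bounds the squared norm by a constant times
$$\|\rho_{B(z,t)}^sb\|_2^2\le\|\rho_B^sb\|_2^2\lesssim|B|.$$
The remaining integral converges because $s<2kM$. This proves (7).

**Step 2: one level.** Put $u_{ij}=|B_{ij}|^{1/p}m_{ij}$ and $g_i=\sum_jSu_{ij}$. We claim that
$$\int g_i^\gamma\lesssim\sum_j|B_{ij}|\le2^{-ip}\Lambda^p\tag{8}$$
for $q\le\gamma\le1$, and also for $\gamma=4/3$ if (2) holds.

For $q\le\gamma\le1$, (6) gives $2s\gamma/(2-\gamma)>n$. By Hölder's inequality and (7),
$$\int(Su)^\gamma\le\|\rho_B^sSu\|_2^\gamma\Big(\int\rho_B^{-2s\gamma/(2-\gamma)}\Big)^{1-\gamma/2}\lesssim|B|.$$
Since $g_i^\gamma\le\sum_j(Su_{ij})^\gamma$, (8) follows.

For $\gamma=4/3$, take $\varphi\ge0$ with $\|\varphi\|_4=1$. Let $\psi=(\mathcal M(\varphi^2))^{1/2}$, where $\mathcal M$ is the uncentred Hardy–Littlewood maximal operator. Then $\|\psi\|_4\lesssim1$. Summing over annuli and using $2s>n$ gives $\int\varphi^2\rho_B^{-2s}\lesssim|B|\inf_B\psi^2$. Hence, by Cauchy–Schwarz and (7),
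$$\int\varphi\,Su\lesssim|B|\inf_B\psi\lesssim\int_{\kappa B}\psi.$$
Sum over $j$ and use (2):
$$\int\varphi\,g_i\lesssim\Big\|\sum_j1_{\kappa B_{ij}}\Big\|_{4/3}\lesssim\Big(\sum_j|B_{ij}|\Big)^{3/4}.$$
Duality gives (8).

**Step 3: all levels.** Since $S$ is sublinear and bounded on $L^2$, the square functions of the partial sums converge to $Sf$ in $L^2$. Passing to an almost everywhere convergent subsequence gives $Sf\le\sum_i2^ig_i$.

Fix $\lambda>0$ and split this sum into
$$U=\sum_{2^i\le\lambda}2^ig_i,\qquad V=\sum_{2^i>\lambda}2^ig_i.$$
Let $\beta=1$ if $p<1$, and $\beta=4/3$ if $p=1$. Then $q<p<\beta$, and (8) gives
$$\|U\|_\beta\lesssim\Lambda^{p/\beta}\sum_{2^i\le\lambda}2^{i(1-p/\beta)}\lesssim\lambda\Big(\frac\Lambda\lambda\Big)^{p/\beta},\qquad\int V^q\lesssim\Lambda^p\sum_{2^i>\lambda}2^{i(q-p)}\lesssim\lambda^q\Big(\frac\Lambda\lambda\Big)^p.$$
By Chebyshev's inequality,
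$$|\{Sf>2\lambda\}|\le|\{U>\lambda\}|+|\{V>\lambda\}|\lesssim(\Lambda/\lambda)^p.$$
This proves (b) and completes the proof of the theorem. ∎

## 5. The overlap condition cannot be dropped for $p=1$

Let $p=1$, and let $B$ be a ball of measure $1$ and radius $r$. By Lemma 1, a small positive multiple $m$ of $P_{M+1,r}1_B$ is a molecule for $B$. It is nonzero, because $L$ and the operators of a holomorphic semigroup are injective. By (F3), $\|Sm\|_{1,\infty}>0$.

For every integer $J\ge1$,
$$Jm=\sum_{i=-J}^{-1}\ \sum_{j=1}^{2^{-i}}2^i|B|\,m$$
is a weak molecular representation of size $1$. But $\|S(Jm)\|_{1,\infty}=J\|Sm\|_{1,\infty}\to\infty$. Thus, without (2), part (b) fails at $p=1$ for every admissible $L$.

Requiring infinite index sets makes no difference. One can add zero molecules on small balls and change the size arbitrarily little.

## 6. Two consequences

The same argument gives the atomic characterization and the interpolation theorem of [CCWY]. We do not treat that paper's results on Riesz transforms, fractional powers or duality.

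**Corollary 1 (atoms).** *Suppose in addition that $k=1$ and that $L$ is nonnegative and self-adjoint. Then the theorem holds with atoms in place of molecules. Here an atom for $B$ is a function $a$ in the range of $L^M$ such that, for $0\le\ell\le M$, the function $(r^2L)^{-\ell}a$ is supported in $B$ and has $L^2$ norm at most $|B|^{1/2-1/p}$.*

*Proof.* An atom is a fixed multiple of a molecule, so (b) applies.

For (a) we use finite propagation speed in the following form [HLMMY, Lemma 3.5]. If $\phi\in C_c^\infty(\mathbb R)$ is even and supported sufficiently near $0$, then the operators
$$\widetilde P_{N,t}=(t^2L)^N\widehat\phi(t\sqrt L)$$
enlarge supports by at most $t$.

Choose such a $\phi\ne0$ with $\widehat\phi\ge0$, and define $\pi_N$ using $\widetilde P_{N,t}$. By the spectral theorem, $\pi_N:\mathcal H\to L^2$ is bounded, and $f$ is a fixed multiple of $\pi_{M+1}F$. Repeat Section 3. The functions $b_\ell$ in (5) are now supported within distance $2d_{Q_{ij}}$ of $Q_{ij}$, hence in $B_{ij}$. They satisfy $\|b_\ell\|_2\lesssim\|G\|_{\mathcal H}\lesssim2^i|B_{ij}|^{1/2}$, as required. ∎

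**Corollary 2 (interpolation).** *Assume* (H1) *and* (H2). *Let $0<p_0<p_1\le1$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. For $f\in L^2$, put*
$$K(\tau,f)=\inf\big\{\|Sf_0\|_{p_0}+\tau\|Sf_1\|_{p_1}:f=f_0+f_1,\ f_0,f_1\in L^2\big\}.$$
*Then $\sup_{\tau>0}\tau^{-\theta}K(\tau,f)\approx\|Sf\|_{p,\infty}$. That is, with each intersection carrying its Hardy quasi-norm,*
$$(L^2\cap H_L^{p_0},\,L^2\cap H_L^{p_1})_{\theta,\infty}=L^2\cap WH_L^p.$$

*Proof.* Relate $\tau$ and $\lambda$ by $\tau=\lambda^{p/p_1-p/p_0}$. Then $\tau^\theta=\lambda^{1-p/p_0}$ and $\tau^{\theta-1}=\lambda^{1-p/p_1}$.

Suppose $\|Sf\|_{p,\infty}=1$. Apply (a) with $M$ and $\varepsilon$ so large that (6) permits $q=p_0$. Let $f_0$ be the sum of the terms with $2^i>\lambda$, and let $f_1=f-f_0$. By (8) with $\gamma=p_0$ and $\gamma=p_1$,
$$\|Sf_0\|_{p_0}\lesssim\Big(\sum_{2^i>\lambda}2^{i(p_0-p)}\Big)^{1/p_0}\lesssim\tau^\theta,\qquad\|Sf_1\|_{p_1}\lesssim\Big(\sum_{2^i\le\lambda}2^{i(p_1-p)}\Big)^{1/p_1}\lesssim\tau^{\theta-1}.$$
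Thus $K(\tau,f)\lesssim\tau^\theta$.

Conversely, suppose $K(\tau,f)\le\tau^\theta$ for all $\tau$. Take a nearly optimal splitting. Since $Sf\le Sf_0+Sf_1$, Chebyshev's inequality gives
$$|\{Sf>2\lambda\}|\lesssim(\tau^\theta/\lambda)^{p_0}+(\tau^{\theta-1}/\lambda)^{p_1}=2\lambda^{-p}.$$
Hence $\|Sf\|_{p,\infty}\lesssim1$. ∎
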